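\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Reflected BSDEs Driven by $G$-Brownian Motion\\ with a Discontinuous Obstacle and Integrable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we solve reflected $G$-BSDEs whose lower obstacle is a c\`adl\`ag process, quasi-continuous for Skorohod's $M_1$ topology. A solution of class (D) exists if and only if the terminal value is uniformly integrable and the positive part of the obstacle is of class (D). The solution is unique and belongs to the quasi-continuous spaces of the $G$-framework. The obstacle needs no upper bound and no semimartingale structure, and $G$ may be degenerate. An example shows that the theorem is false for the topologies $J_2$ and $M_2$.
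\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 60G65

\section{Introduction}
Reflected BSDEs go back to El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ}, who worked with a continuous obstacle and square integrable data. Neither restriction is essential under a single probability measure. Hamad\`ene \cite{H} and Lepeltier and Xu \cite{LX} allowed the obstacle to jump, and Rozkosz and S{\l}omi\'nski \cite{RS} treated $L^p$ data with $1\le p<2$.

Under volatility uncertainty, Brownian motion is replaced by Peng's $G$-Brownian motion \cite{P19}. The corresponding BSDEs were solved by Hu, Ji, Peng and Song \cite{HJPS} for non-degenerate $G$, and by Hu, Ji and Li \cite{HJL} for a class of degenerate $G$. Li and Peng \cite{LP} considered the reflected equation
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^TZ_sdB_s+A_T-A_t,\qquad Y_t\ge S_t,
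\end{equation}
where $A$ is nondecreasing and $-\int(Y-S)dA$ is required to be a $G$-martingale. They proved existence and uniqueness when $G$ is non-degenerate, the data have a moment of order $\beta>2$, and $S$ is a continuous process which is either bounded above or an It\^o process. It was later seen that domination of $S$ by a generalized $G$-It\^o process is enough (see \cite[Section 2.3]{LN}). There are also results for two obstacles \cite{LS,LN,LLZ} and for non-Lipschitz generators \cite{CT,L}. As far as we know, all the work on this equation assumes a continuous obstacle, a non-degenerate $G$ and more than two moments.

We remove these assumptions. The main step is to allow the obstacle to jump in both directions at random times, as the payoff of a barrier option does. Theorems \ref{main} and \ref{counter} give the following.
\begin{description}
\item[(1)] Let $G$ be arbitrary, and let $S$ be adapted, c\`adl\`ag and quasi-continuous for the $M_1$ topology. Then \eqref{eq} has a solution of class (D) if and only if $\xi$ is uniformly integrable and $S^+$ is of class (D). The solution is unique, $Y$ and $A$ are quasi-continuous, and $Z$ is a limit of step processes.
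\item[(2)] If the data have a moment of order $\beta>1$, the solution has all moments of order $\alpha<\beta$. It is continuous if $S$ has no negative jumps. In particular, every $S\in S_G^\beta(0,T)$ is admissible.
\item[(3)] The statement is true for exactly two of Skorohod's four topologies, $J_1$ and $M_1$. For $J_2$ and $M_2$ it fails even if $S$ is bounded and every $S_t$ belongs to $L_G^1$.
\end{description}
Uniform integrability refers here to the measures representing the $G$-expectation, together with the changes of drift allowed by the Lipschitz constant in $z$. This choice follows Ren, Touzi and Yang \cite{RTY}.

As in \cite{LP}, we start from the penalized solutions $Y^n$. They are continuous, so they cannot converge uniformly to a process with jumps. Our key observation is that $S\vee Y^n$ does converge uniformly in capacity. To prove this, we superhedge the obstacle approximately under each single measure, and then average the hedging errors with weights supplied by the minimax theorem. A second minimax argument, applied to the largest rise of the hedged process, shows that $Z$ is a limit of step processes.

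The closest results for discontinuous obstacles concern second order BSDEs. Matoussi, Possama\"{\i} and Zhou \cite{MPZ,MPZc} treat square integrable c\`adl\`ag obstacles under uniform continuity assumptions in $\omega$, without an upper bound or a semimartingale structure. Their increasing process is a family indexed by the measures. Robust Snell envelopes are studied in \cite{ETZ} for uniformly continuous payoffs with positive jumps, and in \cite{R} in a measurable setting. These works do not give quasi-continuity of a solution with jumps, and (3) shows that this property can fail. The crossing argument in Lemma \ref{Kflat} is adapted from \cite{ETZ,MPZc}.

Section 2 collects the tools. Section 3 formulates the problem and gives a priori estimates. Section 4 treats bounded data by penalization, and Section 5 proves the main theorem. The counterexample is in Section 6. The Appendix solves the penalized equations for degenerate $G$.

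\section{Preliminaries}
\subsection{$G$-expectation}
Let $\Omega=C_0([0,T];\R^d)$, with canonical process $B$, raw filtration $(\cF_t)$ and $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. A monotone sublinear function on symmetric matrices has the form $G(M)=\frac12\max_{\gamma\in\Gamma}\mathrm{tr}(\gamma M)$, where $\Gamma$ is a compact convex set of nonnegative matrices. It is non-degenerate if all $\gamma\in\Gamma$ are invertible. We do not assume this.

Let $\cP$ be the set of laws under which $B$ is a martingale and $d\langle B\rangle_t=a_tdt$ with $a_t\in\Gamma$. We fix a progressive version of $a$ that commutes with time shifts. Namely, $a_t$ is the limit of $n\sum\Delta B\Delta B^\top$ over the partition of $[t-1/n,t]$ into $2^n$ equal parts if this limit exists in $\Gamma$, and a fixed point of $\Gamma$ otherwise. Under a single measure, stochastic calculus refers to the usual augmentation of $(\cF_t)$.

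Put $\hE=\sup_{P\in\cP}E_P$ and $c=\sup_{P\in\cP}P$. We identify maps that agree quasi-surely (q.s.), that is, outside a set of capacity zero. A map from $\Omega$ to a metric space is \emph{quasi-continuous} if it has a version that is continuous on compact sets whose complements have arbitrarily small capacity.

\begin{theorem}[\cite{DHP,DNS}]\label{rep}
The set $\cP$ is convex and weakly compact, and $\hE$ is the $G$-expectation. A random variable $X$ belongs to $L_G^1$ if and only if it is quasi-continuous and $\hE[(|X|-k)^+]\to0$ as $k\to\infty$. In this case $P\mapsto E_P[X]$ is continuous on $\cP$.
\end{theorem}

Sion's minimax theorem \cite{Sion}, applied to $(X,P)\mapsto E_P[X]$, therefore gives the following.

\begin{lemma}\label{minimax}
Let $\mathcal X\subset L_G^1$. If for each $P\in\cP$ some $X\in\mathcal X$ satisfies $E_P[X]<\eps$, then some finite convex combination $\Psi$ of elements of $\mathcal X$ satisfies $\hE[\Psi]<\eps$.
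\end{lemma}

Fix $\kappa\ge0$. For $P\in\cP$ and a progressive process $\theta$ with $|\theta|\le\kappa$, let $P^\theta$ have density $\exp(\int_0^T\theta dB-\frac12\int_0^T\theta^\top a\theta dt)$ with respect to $P$. Under $P^\theta$, the process $B-\int a\theta dt$ is a martingale. Let $\cQ$ be the set of all these measures, and put $\tE=\sup_{Q\in\cQ}E_Q$. Equivalently, $\cQ$ consists of the continuous semimartingale laws with differential characteristics in $\{(\gamma\theta,\gamma):\gamma\in\Gamma,\ |\theta|\le\kappa\}$. The densities have uniformly bounded moments of every real order, so
\begin{equation}\label{holder}
E_{P^\theta}|X|\le C_p(E_P|X|^p)^{1/p},\qquad E_P|X|\le C_p(E_{P^\theta}|X|^p)^{1/p}\qquad(p>1).
\end{equation}
The same holds for conditional expectations. We write $\cP(t,P)$ for the set of $P'\in\cP$ that agree with $P$ on $\cF_t$, and define $\cQ(t,Q)$ likewise. Put $(\omega\otimes_t\omega')_s=\omega_{s\wedge t}+\omega'_{(s-t)^+}$.

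\begin{theorem}[{\cite[Theorem 2.3]{NH}, \cite[Theorem 2.1]{NN}}]\label{tower}
The set $\cQ$ is stable under conditioning and pasting. For Borel $X$ with $\tE|X|<\infty$, the functions $\tE_t[X](\omega)=\tE[X(\omega\otimes_t\cdot)]$ satisfy $\tE_s[\tE_t[X]]=\tE_s[X]$ everywhere for $s\le t$, and
\[
\tE_t[X]=\esssup_{Q'\in\cQ(t,Q)}E_{Q'}[X|\cF_t]\quad Q\text{-a.s.},\qquad Q\in\cQ.
\]
\end{theorem}

Thus $\tE_t[X]$ is a $Q$-supermartingale, and $E_Q[\tE_t[X]]=\sup_{Q'\in\cQ(t,Q)}E_{Q'}[X]$. For $\kappa=0$ we have $\cQ=\cP$, and $\tE_t$ extends the conditional $G$-expectation $\hE_t$.

We call a monotone adapted process $K$ \emph{flat} if
\[
\inf_{P'\in\cP(t,P)}E_{P'}[(K_T-K_t)^2]=0\qquad\text{for all }t\in[0,T],\ P\in\cP.
\]

\begin{lemma}\label{flat}
Let $K$ be adapted and nonincreasing, with $K_0=0$ and every $e^{K_t}$ quasi-continuous. The following are equivalent:
\begin{description}
\item[(i)] $K$ is flat;
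\item[(ii)] $\inf_{P'\in\cP(t,P)}E_{P'}[1\wedge(K_t-K_T)]=0$ for all $t$ and $P$;
\item[(iii)] $e^K$ is a $G$-martingale;
\item[(iv)] for all $t$ and $P$ there is $P'\in\cP(t,P)$ with $K_T=K_t$, $P'$-a.s.
\end{description}
If every $K_t$ is in $L_G^1$, they hold if and only if $K$ is a $G$-martingale.
\end{lemma}

\begin{proof}
Let $0\ge X\in L_G^1$. Since $\cP(t,P)$ is compact, Theorems \ref{rep} and \ref{tower} show that $\hE_t[X]=0$ $P$-a.s.\ if and only if $X$ vanishes a.s.\ under some $P'\in\cP(t,P)$. Taking $X=e^{K_T}-e^{K_t}$ gives (iii)$\Leftrightarrow$(iv), and $X=K_T-K_t$ gives the last assertion. Clearly (iv)$\Rightarrow$(i)$\Rightarrow$(ii). Finally, (ii)$\Rightarrow$(iii) because $e^{K_t}-e^{K_T}\le1\wedge(K_t-K_T)$.
\end{proof}

\subsection{Spaces of processes}
Let $M_G^0$ denote the adapted step processes whose values are bounded Lipschitz cylinder functions. The spaces $M_G^p$ and $S_G^p$ on $[0,T]$ are the usual ones \cite{LP}. Write
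\[
X^*=\sup_{t\le T}|X_t|,\qquad \|Z\|_a=\Big(\int_0^TZ_t^\top a_tZ_tdt\Big)^{1/2}.
\]
For $\alpha>0$, let $H_G^\alpha$ be the completion of $M_G^0$ for $(\hE\|Z\|_a^\alpha)^{1/\alpha}$. For non-degenerate $G$ and $\alpha\ge1$, this is the space used in \cite{LP}.

For an adapted c\`adl\`ag process put $\|X\|_D=\sup_{Q\in\cQ}\sup_\tau E_Q|X_\tau|$, where $\tau\le T$ runs over stopping times. Then
\begin{equation}\label{weak}
c(X^*>\delta)\le\|X\|_D/\delta.
\end{equation}
We say that $X$ is \emph{of class (D)} if $\|(|X|-k)^+\|_D\to0$ as $k\to\infty$. A random variable $\xi$ is \emph{uniformly integrable} if $\tE[(|\xi|-k)^+]\to0$.

We recall the $M_1$ topology from \cite{Sk} and \cite[Chapter 12]{W}. The completed graph of a real c\`adl\`ag path $x$ is obtained by joining $x_{t-}$ to $x_t$ by a vertical segment, with $x_{0-}=x_0$. A \emph{parametrization} of $x$ is a continuous map $(u,r)$ on $[0,1]$ that runs through this graph in order. Here $u$ is the value and $r$ is the time. We have $x^k\to x$ in $M_1$ if and only if some parametrizations of $x^k$ converge uniformly to one of $x$. This topology is weaker than $J_1$ and has a metric dominated by the uniform distance. Convergence in $M_1$ implies convergence in $L^1(dt)$, at $T$, and at the continuity points of $x$. It is uniform if $x$ is continuous.

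Let $D_G$ be the set of adapted c\`adl\`ag processes that are quasi-continuous as maps into the $M_1$ path space. Let $C_G$ be the set of its elements with continuous paths. It contains $S_G^p$, the integrals $\int ZdB$ with $Z\in H_G^\alpha$, and the integrals of elements of $M_G^1$ with respect to $dt$ and $d\langle B^i,B^j\rangle$.

Let $\nu_\eps(x)$ be the largest number of non-overlapping intervals $[s,t]$ with $|x_t-x_s|\ge\eps$. For continuous paths $b$ and $i$ put
\[
R(x)=\sup_{s\le t}(x_t-x_s),\qquad \Phi(x,b,i)=\sup_{s\le t}\big(x_t-x_s\vee b_s-i_t+i_s\big)^+ .
\]

\begin{lemma}\label{DG}
Let $X\in D_G$ and $U,I\in C_G$.
\begin{description}
\item[(i)] The processes $-X$, $X+U$, $X\vee U$ and $e^UX$ are in $D_G$. The set $D_G$ is closed under uniform convergence in capacity.
\item[(ii)] The variables $X^*$ and $\nu_\eps(X)$ are bounded in capacity.
\item[(iii)] If $X$ is bounded, then $X\in M_G^p$ for all $p\ge1$. If $\hE[(U^*)^q]<\infty$, then $U\in S_G^p$ for $1\le p<q$.
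\item[(iv)] The variables $R(X)$ and $\Phi(X,U,I)$ are quasi-continuous. For every parametrization $(u,r)$ of $x$,
\begin{equation}\label{graph}
\Phi(x,b,i)=\max_{\lambda\le\lambda'}\big(u(\lambda')-u(\lambda)\vee b_{r(\lambda)}-i_{r(\lambda')}+i_{r(\lambda)}\big)^+ .
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
(i) If $(u,r)$ parametrizes $x$, then $(u\vee(b\circ r),r)$ parametrizes $x\vee b$, and similarly for the other operations. Suppose that $X^k\in D_G$ converges uniformly in capacity. Pass to a subsequence with $c((X^k-X^{k+1})^*>2^{-k})\le2^{-k}$. On a compact set where all $X^k$ are continuous, the conditions $(X^k-X^{k+1})^*\le2^{-k}$, $k\ge k_0$, define a closed subset. The convergence is uniform there, so the limit is continuous there.

(ii) If $u^k\to u$ uniformly, then $\nu_\eps(x^k)\le\nu_{\eps/2}(u)<\infty$ for large $k$. Thus $\nu_\eps$, like the supremum norm, is bounded on $M_1$-compact sets.

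(iii) On each interval of a uniform partition, replace $X$ by its average over the preceding interval (by $0$ on the first). These averages are in $L_G^p$, so we get an element of $M_G^p$. The averaging operators are contractions of $L^1(dt)$ converging strongly to the identity. Hence they converge uniformly on compact sets, and the first claim follows. For $U$, use truncation and delayed linear interpolation.

(iv) The inequality $\le$ in \eqref{graph} is clear. If $r(\lambda)<r(\lambda')$, the expression on the right does not decrease when $u(\lambda)$ is moved to the lower end of its vertical segment and $u(\lambda')$ to the upper end of its segment. These ends are values or left limits of $x$. If $r(\lambda)=r(\lambda')=t$, the expression is at most $(x_t-x_{t-}\vee b_t)^+$. In both cases it is at most $\Phi(x,b,i)$. This proves \eqref{graph}, and hence the continuity of $\Phi$. Finally $R(x)=\Phi(x,b,0)$ for any constant $b\le\inf x$.
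\end{proof}

\begin{remark}
If $U,U'\in C_G$ and $\tau$ is a quasi-continuous stopping time with values in $(0,T]$, then $U\one_{[0,\tau)}+U'\one_{[\tau,T]}\in D_G$. See \cite{Liu} for the quasi-continuity of exit times.

The $M_1$ topology is also suggested by the equation. Monotone paths converge in $M_1$ as soon as they converge on a dense set containing $0$ and $T$. So a c\`adl\`ag increasing process with values in $L_G^1$ is automatically quasi-continuous for $M_1$, and so is its sum with It\^o integrals.
\end{remark}

\section{Reflected $G$-BSDE with a c\`adl\`ag obstacle and a priori estimates}
Let $f$ be real valued and $g$ symmetric matrix valued. Put
\[
F(t,\omega,y,z,\gamma)=f(t,\omega,y,z)+\mathrm{tr}(g(t,\omega,y,z)\gamma),\qquad F_t(y,z)=F(t,\cdot,y,z,a_t).
\]
The process $\varphi_t=|f(t,0,0)|+|g(t,0,0)|\max_\Gamma|\gamma|$ bounds $|F(t,\omega,0,0,\gamma)|$ on $\Gamma$. Our assumptions are the following.
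\begin{description}
\item[(H1)] $f(\cdot,y,z),g(\cdot,y,z)\in M_G^1$ for all $(y,z)$, and $\int_0^T\varphi_tdt$ is uniformly integrable.
\item[(H2)] $f$ and $g$ are uniformly Lipschitz in $(y,z)$, and for all $\gamma\in\Gamma$,
\begin{equation}\label{lip}
|F(t,\omega,y,z,\gamma)-F(t,\omega,y',z',\gamma)|\le L|y-y'|+\kappa|\gamma(z-z')|.
\end{equation}
\item[(H3)] $\xi$ is quasi-continuous and $\xi\ge S_T$.
\item[(H4)] $S\in D_G$.
\end{description}
The constant $\kappa$ in \eqref{lip} is the one used to define $\cQ$. For non-degenerate $G$, the Lipschitz property implies \eqref{lip} for some $L$ and $\kappa$. For degenerate $G$, the condition reflects the fact that $\int ZdB$ determines only $aZ$.

A \emph{solution} of the reflected $G$-BSDE is a triple $(Y,Z,A)$ such that:
\begin{description}
\item[(a)] $Y\in D_G$ is of class (D) and $Y\ge S$; $Z\in H_G^\alpha$ for some $\alpha>0$; $A\in D_G$ is nondecreasing and $A_0=0$;
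\item[(b)] $Y_t=\xi+\int_t^TF_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s+A_T-A_t$;
\item[(c)] $e^K$ is a $G$-martingale, where $K_t=-\int_{(0,t]}(Y_{s-}-S_{s-})dA_s$.
\end{description}
We use the exponential because $K$ need not be integrable. By Lemma \ref{flat}, (c) is the martingale condition of \cite{LP} whenever $K$ takes values in $L_G^1$. Together with \eqref{holder}, this shows that every solution in the sense of \cite{LP} is a solution in the present sense.

Note that for $Y\in D_G$ and $Z\in H_G^\alpha$,
\begin{equation}\label{I}
I(Y,Z):=\int_0^\cdot Z_sdB_s-\int_0^\cdot F_s(Y_s,Z_s)ds\in C_G .
\end{equation}
Indeed, for $Y,Z\in M_G^0$ the processes $f(\cdot,Y,Z)$ and $g(\cdot,Y,Z)$ are in $M_G^1$. The general case follows by approximation, using Lemma \ref{DG} and \eqref{lip}.

In the rest of this section, a \emph{generator} is any progressively measurable $F$ that satisfies \eqref{lip} and $|F(t,\omega,0,0,\gamma)|\le\varphi_t$ for some $\varphi$ with $\tE\int_0^T\varphi_tdt<\infty$. It need not be affine in $\gamma$. We use two auxiliary notions.
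\begin{itemize}
\item A \emph{$P$-supersolution} is a triple with $Y=Y_0+I(Y,Z)-A$ under $P$, where $\|Z\|_a<\infty$ and $A$ is adapted, c\`adl\`ag and nondecreasing. We also apply this name to $Y$ alone.
\item A \emph{weak solution} is an adapted triple which is a $P$-supersolution for every $P\in\cP$, such that $Y$ is of class (D), $Y_T=\xi$, $Y\ge S$, and $K$ is flat. For the equation without reflection ($S=-\infty$), we require instead that $A$ be flat.
\end{itemize}
No quasi-continuity is required of a weak solution. By Lemma \ref{flat}, solutions are weak solutions. The constants $C$ below never depend on the measure.

\begin{proposition}\label{energy}
Let $P\in\cP$ and $p>0$.
\begin{description}
\item[(i)] Let $X=N+V$, where $N$ is a continuous local martingale and $V$ is adapted and c\`adl\`ag with finite variation. If $-\int_0^tX_{s-}dV_s\le X^*H_t$ for a nonnegative nondecreasing process $H$, then for all stopping times $\tau$,
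\[
E_P[\langle N\rangle_\tau^{p/2}]\le CE_P[(X^*)^p+(X^*H_\tau)^{p/2}].
\]
\item[(ii)] If a $P$-supersolution satisfies $E_P[(Y^*)^p+(\int_0^T\varphi_tdt)^p]\le\Lambda$, then
\[
E_P\Big[\|Z\|_a^p+A_T^p+\Big(\int_0^T|F_t(Y_t,Z_t)|dt\Big)^p\Big]\le C\Lambda .
\]
\item[(iii)] For two such supersolutions, possibly with different generators,
\[
E_P\|Z-Z'\|_a^p\le C\big(\Lambda\, E_P[((Y-Y')^*)^p]\big)^{1/2}.
\]
\end{description}
\end{proposition}

\begin{proof}
By localization we may assume that $\langle N\rangle_\tau$ is bounded. It\^o's formula gives
\[
\langle N\rangle_\tau\le(X^*)^2+2X^*H_\tau-2\int_0^\tau X_{s-}dN_s .
\]
By the BDG inequality, the moment of order $p/2$ of the last term is at most $CE_P[(X^*)^{p/2}\langle N\rangle_\tau^{p/4}]$. Young's inequality yields (i).

For (ii), take $X=Y$, $N=\int ZdB$ and $H=A+\int|F_t(Y_t,Z_t)|dt$. The equation and \eqref{lip} give
\[
H_\tau\le C\Big(Y^*+\int_0^T\varphi_tdt+|N_\tau|+\langle N\rangle_\tau^{1/2}\Big).
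\]
Insert this in (i), absorb the terms containing $N$ as before, and remove the localization. For (iii), apply (i) to $Y-Y'$ and use (ii) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{comp}
Let $(Y,Z,A)$ be a weak solution with data $(\xi,F,S)$, where $S=-\infty$ is allowed. Let $(Y',Z',A')$ be an adapted triple which is a $P$-supersolution with generator $F'$ for every $P\in\cP$, with $Y'$ of class (D). Let $\delta_t$ be $F_t-F'_t$, evaluated either along $(Y,Z)$ or along $(Y',Z')$. Then
\[
\|(Y-Y')^+\|_D\le e^{LT}\Big(\tE[(\xi-Y'_T)^+]+\|(S-Y')^+\|_D+\tE\int_0^T\delta_t^+dt\Big).
\]
\end{proposition}

\begin{proof}
Put $X=Y-Y'$ and write
\[
F_t(Y_t,Z_t)-F'_t(Y'_t,Z'_t)=\delta_t+\mu_tX_t+\theta_t^\top a_t(Z_t-Z'_t),\qquad|\mu|\le L,\quad|\theta|\le\kappa .
\]
Fix $Q=P^{\theta^0}\in\cQ$ and $\eps>0$. By right continuity and Fatou's lemma, it suffices to bound $E_Q[X_\sigma^+]$ for an $(\cF_t)$-stopping time $\sigma$ with finitely many values $t_j$. Flatness provides measures in $\cP(t_j,P)$, which we paste on the sets $\{\sigma=t_j\}$. This gives $P'\in\cP$ with $P'=P$ on $\cF_\sigma$ and $E_{P'}[(K_T-K_\sigma)^2]\le\eps^4$. Let $Q'$ be obtained from $P'$ by using $\theta^0$ up to $\sigma$ and $\theta$ afterwards. Then $Q'=Q$ on $\cF_\sigma$.

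Let $\tau=\inf\{t\ge\sigma:Y_t\le S_t+\eps\}\wedge T$. On $(\sigma,\tau]$ we have $Y_--S_-\ge\eps$. Hence $A_\tau-A_\sigma\le(K_\sigma-K_T)/\eps$, and $E_{Q'}[A_\tau-A_\sigma]\le C\eps$ by \eqref{holder}. If $S=-\infty$, the same bound holds with $\tau=T$, by the flatness of $A$.

Apply It\^o's formula to $\rho X$, where $\rho_t=\exp\int_\sigma^t\mu_sds$. After a localization, which can be removed because $X$ is of class (D), we obtain
\[
X_\sigma\le E_{Q'}\Big[\rho_\tau X_\tau+\int_\sigma^\tau\rho_t\delta_t^+dt+\int_\sigma^\tau\rho_tdA_t\,\Big|\,\cF_\sigma\Big].
\]
Moreover $X_\tau\le(\xi-Y_T')^++(S_\tau-Y'_\tau)^++\eps$. Take positive parts and expectations, and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{tail}
Put $c_0=(1+T)e^{LT}$ and
\[
\varrho(k)=\tE[(|\xi|-k)^+]+\|(S-k)^+\|_D+\tE\int_0^T(\varphi_t-k)^+dt .
\]
Every weak solution satisfies $\|(|Y|-c_0k)^+\|_D\le2e^{LT}\varrho(k)$ for all $k\ge0$.
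\end{proposition}

\begin{proof}
Let $b_t=k+\int_t^T(Lb_s+k)ds$, so that $k\le b\le c_0k$. The triples $(\pm b,0,0)$ are weak solutions without reflection for the generators $\pm(Lb_t+k)$. Also $|F_t(\pm b_t,0)|-(Lb_t+k)\le\varphi_t-k$. Apply Proposition \ref{comp} to the pairs $(Y,b)$ and $(-b,Y)$.
\end{proof}

The next lemma is a form of Peng's monotonic limit theorem \cite{P99}. We prove it in our filtration by the truncation device of Boccardo and Murat \cite{BM}.

\begin{lemma}\label{closed}
Let $\varphi$ be bounded. Let $Y^n$ be continuous, uniformly bounded $P$-supersolutions for the same generator. Suppose that, a.s., $Y^n_t\to Y_t$ for all $t$ and $Y$ is lower semicontinuous in $t$. Then $Y$ is a $P$-supersolution. In particular, it is c\`adl\`ag.
\end{lemma}

\begin{proof}
Put $X=Y^n-Y^m$ and $\zeta=a^{1/2}(Z^n-Z^m)$. Take a smooth convex function $\psi$ with $|\psi'|\le2\eps$ and $\psi''\ge1$ on $[-\eps,\eps]$. It\^o's formula for $\psi(X)$ and Proposition \ref{energy}(ii) give $E_P\int_0^T\one_{\{|X|\le\eps\}}|\zeta|^2dt\le C\eps$. Hence
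\[
E_P\int_0^T|\zeta_t|dt\le C\sqrt\eps+C\Big(E_P\int_0^T\one_{\{|X_t|>\eps\}}dt\Big)^{1/2}.
\]
So $a^{1/2}Z^n$ converges to some $a^{1/2}Z$, strongly in $L^1(dt\otimes P)$ and weakly in $L^2(dt\otimes P)$. It follows that $F(Y^n,Z^n)\to F(Y,Z)$ in $L^1(dt\otimes P)$.

By Mazur's lemma and Doob's inequality, suitable convex combinations of the $I(Y^n,Z^n)$ converge a.s.\ uniformly to $I(Y,Z)$. The same combinations of the $A^n$ converge for all $t$ to $A=Y_0+I(Y,Z)-Y$. This process is nondecreasing and upper semicontinuous, hence right continuous.
\end{proof}

The last result of this section produces an integrand in $H_G^p$.

\begin{proposition}\label{agg}
Let $\varphi$ and $Y\in D_G$ be bounded. Suppose that for every $P\in\cP$ there is a $P$-supersolution $(Y,Z^P,A^P)$. Then there is $Z\in\bigcap_pH_G^p$ such that $\|Z-Z^P\|_a=0$ $P$-a.s.\ for every $P\in\cP$.
\end{proposition}

\begin{proof}
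Fix $p\ge2$ and $\eps\in(0,1)$, and put $h^P=F(Y,Z^P)$. By Proposition \ref{energy}(ii), the $p$-th moments under $P$ of $\|Z^P\|_a$, $A_T^P$ and $\int_0^T|h^P|dt$ are bounded by a constant $C_1$. For $\eta,h\in M_G^0$ define
\[
U=Y+\int_0^\cdot hdt-\int_0^\cdot\eta dB,\qquad \Psi(\eta,h)=R(U)^p+\eps\Big(\int_0^T|h|dt\Big)^p .
\]
The variable $\Psi(\eta,h)$ is convex in $(\eta,h)$, and it belongs to $L_G^1$ by Lemma \ref{DG}. Under $P$,
\[
U=Y_0+N+\int_0^\cdot(h-h^P)dt-A^P,\qquad N=\int_0^\cdot(Z^P-\eta)dB .
\]
Since $A^P$ is nondecreasing, $R(U)\le2N^*+\int_0^T|h-h^P|dt$. Under the single measure $P$, the processes $Z^P$ and $h^P$ can be approximated by elements of $M_G^0$. So we can achieve $E_P[\Psi(\eta,h)]<(C_1+1)\eps$. By Lemma \ref{minimax} and convexity, one pair $(\eta,h)$ satisfies $\hE[\Psi(\eta,h)]<(C_1+1)\eps$. For this pair,
\[
\hE[R(U)^p]\le C\eps,\qquad\hE\Big[\Big(\int_0^T|h|dt\Big)^p\Big]\le C .
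\]

Let $X_t=U_t-\inf_{s\le t}U_s$. Then $0\le X\le R(U)$, and $-\inf_{s\le t}U_s$ is nondecreasing. Therefore Proposition \ref{energy}(i) applies under each $P$ with $H=A^P+\int|h-h^P|dt$. It gives
\[
\sup_{P\in\cP}E_P\|Z^P-\eta\|_a^p\le C\sqrt\eps .
\]
As $\eps\to0$, these processes $\eta$ form a Cauchy family in $H_G^p$. The limit has the stated property, and so it does not depend on $p$.
\end{proof}

\section{Convergence of the penalized equations}
In this section (H1)--(H4) hold, and $\xi$, $\varphi$ and $S$ are bounded.

\begin{proposition}\label{plain}
The equation without reflection has a weak solution with $Y\in C_G$.
\end{proposition}

For non-degenerate $G$ this is contained in the existence theorem of \cite{HJPS}. A proof for every $G$ is given in the Appendix.

By Lemma \ref{DG}(iii), the proposition applies to the generator $F+n(y-S_t)^-$. For $n\ge0$ we obtain
\begin{equation}\label{pen}
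Y^n_t=\xi+\int_t^TF_s(Y^n_s,Z^n_s)ds+n\int_t^T(Y^n_s-S_s)^-ds-\int_t^TZ^n_sdB_s+V^n_T-V^n_t,
\end{equation}
where $Y^n\in C_G$ and $V^n$ is nondecreasing and flat.

\begin{lemma}\label{mono}
The sequence $Y^n$ is uniformly bounded and increases to a c\`adl\`ag process $Y\ge S$. For every $P\in\cP$ there is a $P$-supersolution $(Y,Z^P,A^P)$ with generator $F$.
\end{lemma}

\begin{proof}
Let $k$ bound the data, and let $b$ be as in the proof of Proposition \ref{tail}. The penalty vanishes along $b$. So Proposition \ref{comp} gives $-b\le Y^n\le Y^{n+1}\le b$. Each $Y^n$ is a supersolution for $F$, and Lemma \ref{closed} applies to the increasing limit. By Proposition \ref{energy}(ii), $nE_P\int_0^T(Y^n-S)^-dt\le C$. Thus $Y_t\ge S_t$ for almost every $t$. Right continuity and $\xi\ge S_T$ extend this to every $t$.
\end{proof}

The following lemma is the central step of the proof.

\begin{lemma}\label{key}
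The variables $e_m=\sup_{t\le T}(Y_t-S_t\vee Y^m_t)$ tend to $0$ in capacity.
\end{lemma}

\begin{proof}
We make two reductions, for this proof only. First, multiplying \eqref{pen} by $e^{Lt}$ gives an equation of the same form, with obstacle $e^{Lt}S_t$ and generator $e^{Lt}F_t(e^{-Lt}y,e^{-Lt}z)-Ly$. So we may assume that $F$ is nonincreasing in $y$. Second, replacing $S$ by $S\vee Y^0$ changes neither \eqref{pen} nor $e_m$. So we may assume that $S_T=\xi$.

For $m\ge0$ and $\eta\in M_G^0$ put
\[
\Phi^{m,\eta}=\Phi\big(S,Y^m,I(Y^m,\eta)\big).
\]
This variable has moments of all orders, and it is quasi-continuous by \eqref{I} and Lemma \ref{DG}(iv). Hence its square is in $L_G^1$.

\emph{Step 1. For each $P\in\cP$, $\inf_{m,\eta}E_P[(\Phi^{m,\eta})^2]=0$.}
Let $J=I(Y,Z^P)$. Since $Y-J$ is nonincreasing and $Y\ge S$,
\begin{equation}\label{hedge}
S_t\vee S_{t-}\le Y_s+J_t-J_s\qquad(s<t).
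\end{equation}
Fix a path and a parametrization $(u,r)$ of $S$. On the compact set $\{\lambda\le\lambda'\}$, the continuous functions
\[
\big(u(\lambda')-u(\lambda)\vee Y^m_{r(\lambda)}-J_{r(\lambda')}+J_{r(\lambda)}\big)^+
\]
decrease to $0$ as $m\to\infty$. If $r(\lambda)<r(\lambda')$, this follows from \eqref{hedge}. If $r(\lambda)=r(\lambda')=t$, it holds because $u(\lambda')$ lies between $u(\lambda)$ and $S_t$, and $S_t\le Y_t$. By Dini's theorem and \eqref{graph}, $\Phi(S,Y^m,J)\downarrow0$ a.s.\ and in $L^2(P)$. Finally,
\[
\Phi^{m,\eta}\le\Phi(S,Y^m,J)+2\big(I(Y^m,\eta)-J\big)^* .
\]
The last term is small in $L^2(P)$ when $m$ is large and $E_P\|\eta-Z^P\|_a^2$ is small.

\emph{Step 2. For $n\ge m$, $s\in[0,T]$ and $P'\in\cP$,}
\begin{equation}\label{single}
\big((Y^n_s-S_s\vee Y^m_s)^+\big)^2\le CE_{P'}\big[(\Phi^{m,\eta})^2+(V^n_T-V^n_s)^2\,\big|\,\cF_s\big],
\end{equation}
\emph{with $C$ independent of $m$, $n$, $s$ and $\eta$.}
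Let $\tau=\inf\{t\ge s:Y^n_t\le S_t\}$. Then $\tau\le T$, the penalty vanishes on $[s,\tau)$, and
\[
Y^n_\tau\le S_\tau\le S_s\vee Y^m_s+\Phi^{m,\eta}+\int_s^\tau\eta_tdB_t-\int_s^\tau F_t(Y^m_t,\eta_t)dt .
\]
Since $F$ is nonincreasing in $y$, there is $\theta$ with $|\theta|\le\kappa$ such that
\[
F(Y^n,Z^n)-F(Y^m,\eta)\le\kappa|a(Z^n-\eta)|=\theta^\top a(Z^n-\eta).
\]
Equation \eqref{pen} on $[s,\tau]$ now yields
\[
Y^n_s-S_s\vee Y^m_s\le\Phi^{m,\eta}+V^n_T-V^n_s-\int_s^\tau(Z^n_t-\eta_t)(dB_t-a_t\theta_tdt).
\]
Take conditional expectations under $(P')^\theta$ and use \eqref{holder} to get \eqref{single}.

\emph{Step 3. Averaging.}
Let $\eps>0$. By Step 1 and Lemma \ref{minimax}, there is a finite convex combination $\Psi=\sum_j\pi_j(\Phi^{m_j,\eta_j})^2$ with $\hE[\Psi]<\eps$. Let $n\ge m\ge\max_jm_j$. The left side of \eqref{single} decreases with $m$. Averaging the inequalities for the pairs $(m_j,\eta_j)$ therefore gives
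\[
\big((Y^n_s-S_s\vee Y^m_s)^+\big)^2\le C\hE_s[\Psi]+CE_{P'}[(V^n_T-V^n_s)^2|\cF_s]\qquad P\text{-a.s.}
\]
for all $P\in\cP$ and $P'\in\cP(s,P)$. Since $V^n$ is flat, the last term can be dropped. Letting $n\to\infty$, we obtain $(Y_s-S_s\vee Y^m_s)^2\le C\hE_s[\Psi]$ q.s.

The right side is a nonnegative supermartingale under every $P$. The maximal inequality over rational times, together with the right continuity of the left side, gives $c(e_m>\delta)\le C\eps/\delta^2$ for all $\delta>0$.
\end{proof}

Lemmas \ref{key} and \ref{DG}(i) show that $Y\in D_G$. Since each $Y^m$ is continuous, we also get
\begin{equation}\label{jump}
Y_{t-}=S_{t-}\vee Y_t,\qquad 0<t\le T .
\end{equation}
Proposition \ref{agg} now provides $Z\in\bigcap_pH_G^p$. The process $A=Y_0+I(Y,Z)-Y$ belongs to $D_G$ and is nondecreasing. Thus (a) and (b) hold. The next two lemmas give (c).

\begin{lemma}\label{Kqc}
The process $K=-\int(Y_--S_-)dA$ belongs to $C_G$.
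\end{lemma}

\begin{proof}
Put $J=Y+A\in C_G$ and $Y^\infty=\sup_mY^m$, and use the version $S\vee Y^\infty$ of $Y$. By Lemma \ref{key}, there are compact sets $\Omega'$, with complements of arbitrarily small capacity, with the following properties. On $\Omega'$, the maps $S$, $J$ and $Y^m$ are continuous, $Y^m$ increases with $m$, $S\vee Y^m\to Y$ uniformly in $(t,\omega)$, and $A=J-Y$ is nondecreasing.

For $\omega\in\Omega'$ and a parametrization $(u,r)$ of $S(\omega)$, put
\[
y=\lim_m\,u\vee(Y^m\circ r),\qquad v=J\circ r-y .
\]
For $n\ge m$, the function $x\mapsto x\vee Y^n_t-x\vee Y^m_t$ is monotone, so on a vertical segment it is largest at one end. Hence the limit defining $y$ is uniform in the parameter, in $\omega$ and in the parametrization. Thus $y$ is continuous, $(y,r)$ parametrizes $Y$, and $(v,r)$ parametrizes $A$. In particular, $v$ is nondecreasing.

On an interval where $r=t$, we have $y=u\vee Y^\infty_t$, so $v$ varies only where $y=u$. Likewise, $A$ jumps only where $Y_-=S_-$. Therefore $K$ is continuous, and a change of variable gives
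\[
K_{r(\lambda)}=-\int_0^\lambda(y-u)dv .
\]
Let $\omega^k\to\omega$ in $\Omega'$, and choose parametrizations $(u^k,r^k)\to(u,r)$ uniformly. Then $y^k\to y$ and $v^k\to v$ uniformly. The $v^k$ are nondecreasing, so the integrals above converge uniformly in $\lambda$. Since $r^k\to r$ and $K(\omega)$ is continuous, $K(\omega^k)\to K(\omega)$ uniformly.
\end{proof}

\begin{lemma}\label{Kflat}
The process $e^K$ is a $G$-martingale.
\end{lemma}

\begin{proof}
Fix $t$ and $P$, and choose $P_n\in\cP(t,P)$ with $E_{P_n}[(V^n_T-V^n_t)^2]\le1/n$. By Lemma \ref{flat}, it suffices to show that $K_t-K_T\to0$ in $P_n$-probability. Fix $m$ and $\eps>0$. Put $\tau_0=t$ and
\[
\sigma_j=\inf\{s\ge\tau_{j-1}:Y^m_s-S_s\ge\eps\}\wedge T,\qquad\tau_j=\inf\{s\ge\sigma_j:Y^m_s\le S_s\}\wedge T .
\]
Then $\sigma_j=T$ for $j>\nu:=\nu_\eps(S-Y^m)+1$. At the points of $(t,T]$ outside the intervals $(\sigma_j,\tau_j]$, we have $Y_--S_-\le\eps+e_m$. Hence
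\begin{equation}\label{cross}
K_t-K_T\le(\eps+e_m)A_T+C\sum_{j\le\nu}(A_{\tau_j}-A_{\sigma_j}).
\end{equation}

Let $n\ge m$. The penalty in \eqref{pen} vanishes on $[\sigma_j,\tau_j)$, and $Y_{\sigma_j}-Y^n_{\sigma_j}\le e_n$. Linearize the equation for $Y-Y^n\ge0$ on $[\sigma_j,\tau_j]$ as in Proposition \ref{comp}. For the resulting measure $Q_n=P_n^\theta$,
\[
E_{Q_n}[A_{\tau_j}-A_{\sigma_j}]\le CE_{Q_n}[e_n+V^n_T-V^n_t].
\]
The $e_n$ are uniformly bounded, so the right side tends to $0$ by Lemma \ref{key} and \eqref{holder}. By \eqref{holder} again, each term of the sum in \eqref{cross} tends to $0$ in $P_n$-probability. Since $\nu$ is bounded in capacity, so does the whole sum. Finally, $(\eps+e_m)A_T\to0$ in capacity as $\eps\to0$ and $m\to\infty$.
\end{proof}

\section{Existence and uniqueness}
\begin{theorem}\label{main}
Let $G$ be any monotone sublinear function, and assume (H1)--(H4). The reflected $G$-BSDE has a solution if and only if $\xi$ is uniformly integrable and $S^+$ is of class (D). The solution is unique and has the following properties.
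\begin{description}
\item[(i)] $K\in C_G$ and \eqref{jump} holds. In particular, $Y,A\in C_G$ if $S$ has no negative jumps. For each $t$ such that $S_t$ is quasi-continuous, so are $Y_t$ and $A_t$.
\item[(ii)] $Z\in H_G^\alpha$ and $\hE[(Y^*)^\alpha+A_T^\alpha]<\infty$ for all $0<\alpha<1$.
\item[(iii)] Suppose that for some $\beta>1$,
\begin{equation}\label{beta}
\hE\Big[|\xi|^\beta+\int_0^T\varphi_t^\beta dt\Big]+\sup_{P\in\cP}\sup_\tau E_P[(S_\tau^+)^\beta]<\infty .
\end{equation}
Then the solution exists, and (ii) holds for all $0<\alpha<\beta$. If in addition $S$ has no negative jumps, then $Y,A\in S_G^\alpha$ for $1\le\alpha<\beta$.
\end{description}
\end{theorem}

\begin{proof}
Necessity is immediate from $\xi=Y_T$ and $S^+\le|Y|$. Proposition \ref{comp} gives the uniqueness of $Y$. Under each $P$, the process $Y$ determines its continuous martingale part $\int ZdB$, and then $A$.

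For existence, note that $\varrho(k)\to0$ as $k\to\infty$. Indeed, $\int_0^T(\varphi_t-k)^+dt$ tends to $0$ in capacity and is dominated by a uniformly integrable variable. Let $\xi^N$ and $S^N$ be the truncations of $\xi$ and $S$ to $[-N,N]$, and put
\[
F^N(t,\omega,y,z,\gamma)=F(t,\omega,y,z,\gamma)-(1-N/\varphi_t)^+F(t,\omega,0,0,\gamma).
\]
These data satisfy the assumptions of Section 4, with $\varphi\wedge N$ in place of $\varphi$, and $|F^N-F|\le(\varphi-N)^+$. In this proof, $(Y^N,Z^N,A^N)$ denotes the solution for these data constructed in Section 4, and $K^N$ denotes its process in (c). By Proposition \ref{tail},
\begin{equation}\label{unif}
\sup_N\|(|Y^N|-c_0k)^+\|_D\le C\varrho(k).
\end{equation}

Let $N,N'\ge c_0k$. Considering separately the cases $S\ge-N$ and $S<-N$, we find
\[
(S^N-Y^{N'})^+\le(S-k)^++(|Y^{N'}|-c_0k)^+ .
\]
So Proposition \ref{comp} gives $\|Y^N-Y^{N'}\|_D\le C\varrho(k)$. By \eqref{weak}, $Y^N$ converges uniformly in capacity to some $Y\in D_G$, and $\hE[((Y^N-Y)^*)^\alpha]\to0$ for $\alpha<1$. By \eqref{unif} and Fatou's lemma, $Y$ is of class (D). By Proposition \ref{energy}(iii), $Z^N$ converges to some $Z$ in $H_G^\alpha$ for $\alpha<1$. Hence $A^N$ converges uniformly in capacity to $A=Y_0+I(Y,Z)-Y$. Also $S^N\to S$ uniformly in capacity. This proves (a), (b), \eqref{jump} and (ii).

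We turn to (c). A c\`adl\`ag path $x$ lies within $\eps$ of a step path that is bounded by $x^*$ and has at most $\nu_\eps(x)$ jumps. Therefore
\[
\Big(\int_0^\cdot x_{s-}d(A^N-A)_s\Big)^*\le\eps(A^N_T+A_T)+2x^*(1+\nu_\eps(x))(A^N-A)^* .
\]
Apply this with $x=Y$ and $x=S$, and use Lemma \ref{DG}(ii). The remaining part of $K^N-K$ is bounded by $((Y^N-Y)^*+(S^N-S)^*)A^N_T$. Thus $K^N\to K$ uniformly in capacity. It follows that $K\in C_G$ and $e^{K^N_t}\to e^{K_t}$ in $L_G^1$, which gives (c).

If $S$ has no negative jumps, then $S_{t-}\le S_t\le Y_t$, and \eqref{jump} shows that $Y$ is continuous. If $S_t$ is quasi-continuous, then so is $Y^N_t$ by Lemma \ref{key}, and hence so are $Y_t$ and $A_t$. This proves (i).

Assume \eqref{beta} and let $1<q<\beta$. Since $(x-k)^+\le k^{1-q}(x^+)^q$, inequality \eqref{holder} gives $\varrho(k)\le Ck^{1-q}$. By \eqref{unif} and \eqref{weak},
\[
\sup_Nc\big((Y^N)^*>(c_0+1)k\big)\le Ck^{-q}.
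\]
So $(Y^N)^*$ has moments of every order below $\beta$, bounded uniformly in $N$. By Proposition \ref{energy}(ii), the same holds for $\|Z^N\|_a$ and $A^N_T$. H\"older's inequality then extends the convergence of $(Y^N,Z^N,A^N)$ to every order $\alpha<\beta$. The last assertion follows from Lemma \ref{DG}(iii).
\end{proof}

\begin{remark}
If $\beta>2$ in \eqref{beta} and $S\in S_G^\beta$, then $K_t\in L_G^1$, so $K$ itself is a $G$-martingale. Thus Theorems 5.1 and 5.2 of \cite{LP} hold for every $S\in S_G^\beta$, with their original notion of solution.

If $f$ and $g$ do not depend on $z$, we may take $\kappa=0$. The integrability requirements then reduce to $f(\cdot,y),g(\cdot,y)\in M_G^1$, $\xi\in L_G^1$, and $S^+$ of class (D) under $\cP$.

For $\kappa>0$ the measures in $\cQ$ cannot be avoided. When $F=\kappa|\gamma z|$, a nonnegative solution is a supermartingale under every $Q\in\cQ$, and so $\tE[\xi]\vee\|S^+\|_D\le Y_0$.
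\end{remark}

Proposition \ref{comp} also gives the comparison theorem.

\begin{theorem}
Let $(Y^i,Z^i,A^i)$, $i=1,2$, be solutions for data $(\xi^i,F^i,S^i)$ satisfying (H1)--(H4) with the same $\kappa$. If $\xi^1\le\xi^2$, $S^1\le S^2$, and $F^1\le F^2$ for all $\gamma\in\Gamma$, then $Y^1\le Y^2$ q.s.
\end{theorem}

\section{Non-existence for the topologies $J_2$ and $M_2$}
Since $J_1$ is stronger than $M_1$, Theorem \ref{main} covers obstacles that are quasi-continuous for $J_1$. We now show that it fails for the other two topologies of \cite{Sk}. Recall that the $J_2$ distance between $x$ and $x'$ is the infimum of $(x\circ\lambda-x')^*\vee(\lambda-\mathrm{id})^*$ over all bijections $\lambda$ of $[0,T]$, and that $M_2$ is weaker than $J_2$.

\begin{theorem}\label{counter}
Let $d=1$, $\Gamma=[1,2]$, $T=4$ and $\xi=f=g=0$. There is an adapted c\`adl\`ag obstacle $S$, with values in $\{0,1\}$, at most three jumps and $S_T=0$, such that:
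\begin{description}
\item[(i)] $S$ is quasi-continuous for $J_2$ and $M_2$, and $S\in M_G^p$ and $S_t\in L_G^p$ for all $t$ and $p\ge1$;
\item[(ii)] there is no solution, and not even a weak solution with $Z\in H_G^\alpha$ for some $\alpha>0$.
\end{description}
\end{theorem}

\begin{proof}
Take continuous functions $\chi_k:[1,2]\to[0,1]$, $k\ge1$, with disjoint supports, and points $\gamma_k$ with $\chi_k(\gamma_k)=1$. Let $\psi:\R\to(0,1)$ be a homeomorphism, and let $t_k=3-2^{1-k}$. Define
\[
E_k=\{\chi_k(\langle B\rangle_1)>\psi(B_2-B_1)\},\qquad\zeta_k=\one_{\{B_{t_{k+1}}>B_{t_k}\}},
\]
\[
S=\one_{[0,3)}-\sum_{k\ge1}\one_{E_k}\big(\one_{[t_k,t_{k+1})}+(1-\zeta_k)\one_{[t_{k+1},3)}\big).
\]
The events $E_k$ are disjoint. On $E_k$, the obstacle takes successively the values $1,0,\zeta_k,0$.

(i) A stochastic integral against Brownian motion whose integrand is bounded and bounded away from zero has no atoms \cite{Ma}. So, under each $P\in\cP$, the increments of $B$ have atomless conditional laws given the past. If $X$ is quasi-continuous and $c(X=0)=0$, then $c(|X|\le1/n)\to0$ by the compactness of $\cP$, and $\one_{\{X>0\}}$ is quasi-continuous. This applies to $\one_{E_k}$ and $\zeta_k$.

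Let $S^n$ be obtained by keeping only the terms with $k\le n$. It is quasi-continuous for the uniform norm, and it agrees with $S$ outside $[t_{n+1},3)$. This gives the assertions about $M_G^p$ and $L_G^p$. The paths of $S^n$ and $S$ differ only on the events $E_k$ with $k>n$. On such an event they agree outside $[t_k-2^{-k},3+2^{-k})$, and inside this interval each of them takes each of the values $0$ and $1$ on some subinterval. So a bijection of the interval carries one path to the other. Hence $S^n\to S$ in $J_2$, uniformly in $\omega$, and (i) follows.

(ii) For $P\in\cP$, consider the increment $X=2^{k/2}(B_{t_{k+1}}-B_{t_k})$. Conditionally on $\cF_{t_k}$, it has mean $0$, second moment in $[1,2]$ and fourth moment at most $12$. H\"older's inequality gives $E_P[X^-|\cF_{t_k}]\ge48^{-1/2}$, and then $P(X<0|\cF_{t_k})\ge1/96$. Thus $E_P[\zeta_k|\cF_{t_k}]\le95/96$.

Let $(Y,Z,A)$ be a weak solution. Let $P_k\in\cP$ be the law with $a\equiv\gamma_k$, so that $P_k(E_k)=1$. On $E_k$ we have $S_t\le\zeta_k$ for $t\ge t_k$. For $P'\in\cP(t_k,P_k)$ and $\tau=\inf\{t\ge t_k:Y_t\le S_t+\eps\}$, it follows that
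\[
Y_{t_k}=E_{P'}[Y_\tau+A_\tau-A_{t_k}|\cF_{t_k}]\le\frac{95}{96}+\eps+\frac1\eps E_{P'}[K_{t_k}-K_T|\cF_{t_k}].
\]
Since $K$ is flat, $Y_{t_k}\le95/96$, $P_k$-a.s. On the other hand, $Y_{t_{k+1}}\ge\zeta_k$ and $A$ is nondecreasing. Hence
\[
P_k\Big(\int_{t_k}^{t_{k+1}}Z_tdB_t\ge\frac1{96}\Big)\ge P_k(\zeta_k=1)=\frac12\qquad\text{for all }k .
\]
If $Z\in H_G^\alpha$, then $\int ZdB\in C_G$, so its paths are equicontinuous outside a set of capacity less than $1/2$. Since $t_{k+1}-t_k\to0$, this is a contradiction.
\end{proof}

The theorem concerns the choice of topology in (H4). It does not say that (H4) is necessary for an individual obstacle, whose behaviour far below the solution is irrelevant.

\appendix
\section{Appendix: proof of Proposition \ref{plain}}
We use only Sections 2 and 3. Regularity in $\omega$ will come from translating the data, as in the theory of second order BSDEs \cite{STZ}. Call a bounded function $v$ on $[0,T]\times\Omega$ \emph{regular} if
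\[
|v(t,\omega)-v(t,\omega')|\le C\|\omega-\omega'\|_t,\qquad|v(s,\omega)-v(t,\omega_{\cdot\wedge s})|\le C\sqrt{t-s}\quad(s\le t).
\]
Such a function is continuous and defines an element of $C_G$.

\begin{lemma}\label{orth}
If $v$ is regular and is a semimartingale under $P\in\cP$, then its local martingale part is a stochastic integral with respect to $B$.
\end{lemma}

\begin{proof}
Let $N$ be the component of this local martingale orthogonal to $B$, stopped so as to be bounded. Along dyadic partitions $(t_j)$, the sums $\sum(\Delta_jv)^2$ and $\sum(\Delta_jN)^2$ are bounded in $L^2(P)$. Hence
\[
E_P\langle N\rangle_T=\lim\sum_jE_P[\Delta_jv\,\Delta_jN]=\lim\sum_jE_P[v(t_{j+1},B)\Delta_jN].
\]
After adjoining an independent Brownian motion, we can write $B=\int\sigma dW$, where $\sigma=a^{1/2}$ and $W$ is a Brownian motion orthogonal to $N$. Let $\sigma'$ be a bounded adapted step process on the partition, and put
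\[
H_j=v\big(t_{j+1},B_{\cdot\wedge t_j}+\sigma'_{t_j}(W_{\cdot\vee t_j}-W_{t_j})\big).
\]
Given the past at time $t_j$, the variable $H_j$ is a function of the increments of $W$. So it is its conditional mean plus an integral against $W$, and $E[H_j\Delta_jN]=0$. By the Lipschitz property of $v$ and the inequalities of Doob and Cauchy--Schwarz,
\[
\sum_jE\big|(v(t_{j+1},B)-H_j)\Delta_jN\big|\le C\Big(E\int_0^T|\sigma-\sigma'|^2dt\Big)^{1/2}.
\]
The right side is arbitrarily small for a fine partition and a suitable $\sigma'$. So $N=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plain}]
In Steps 1--3, $F$ is a generator in the general sense of Section 3. We assume there that $\xi$ and $F(t,\cdot)$ are bounded and Lipschitz in $\omega$, for $\|\cdot\|_T$ and $\|\cdot\|_t$ respectively, uniformly in the other variables. Denote the Lipschitz constants by $\ell_\xi$ and $\ell_F(t)$. In Steps 1 and 2, $F$ does not depend on $y$.

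\emph{Step 1. A regular candidate.} For $\eta\in M_G^0$ put
\[
X^\eta_t=\xi+\int_t^TF_r(\eta_r)dr-\int_t^T\eta_rdB_r,\qquad U^\eta(t,\omega)=\tE_t[X^\eta_t](\omega),\qquad u=\inf_\eta U^\eta .
\]
Each $U^\eta$ is bounded and Lipschitz in $\omega$. By Theorem \ref{tower},
\begin{equation}\label{dpp}
U^\eta_s=\tE_s\Big[U^\eta_t+\int_s^tF_r(\eta_r)dr-\int_s^t\eta_rdB_r\Big],
\end{equation}
so $U^\eta$ is regular, with constants depending on $\eta$. Using $\eta=0$ for the upper bound and a measure in $\cP$ for the lower bound, we get $|u|\le\sup|\xi|+T\sup|F|$.

Given $(t,\omega)$ and $\eta$, define $\eta'\in M_G^0$ by $\eta'_r(x)=\one_{\{r\ge t\}}\eta_r(\omega_{\cdot\wedge t}+x_{\cdot\vee t}-x_t)$. Then
\begin{equation}\label{shift}
U^{\eta'}(t,x)\le U^\eta(t,\omega)+\ell(t)\|x-\omega\|_t\quad(x\in\Omega),\qquad\ell(t)=\ell_\xi+\int_t^T\ell_F(r)dr .
\end{equation}
So $u(t,\cdot)$ is Lipschitz with constant $\ell(t)$. Next, use \eqref{shift} at $(t,\omega_{\cdot\wedge s})$ and insert it in \eqref{dpp} for $\eta'$. This gives $u(s,\omega)\le u(t,\omega_{\cdot\wedge s})+C\sqrt{t-s}$. Conversely, use $U^\eta_t\ge u_t$ and a measure in $\cP$ in \eqref{dpp}. This gives $u(s,\omega)\ge u(t,\omega_{\cdot\wedge s})-C\sqrt{t-s}$. Thus $u$ is regular.

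\emph{Step 2. The candidate is a weak solution.} Fix $P\in\cP$. The process
\[
\tE_t[X^\eta_0]=U^\eta_t+\int_0^tF_r(\eta_r)dr-\int_0^t\eta_rdB_r
\]
is a continuous supermartingale under every $P^\theta$. By Lemma \ref{orth}, under $P$ it equals $U^\eta_0+\int\zeta dB-V$ with $V$ nondecreasing. Choosing $\theta$ with $\theta^\top a\zeta=\kappa|a\zeta|$, we see that $V-\kappa\int|a\zeta|dt$ is nondecreasing. Since $F(\eta+\zeta)\le F(\eta)+\kappa|a\zeta|$, the process $U^\eta$ is a $P$-supersolution with integrand $\eta+\zeta$.

By Tanaka's formula, the minimum of two continuous $P$-supersolutions is a $P$-supersolution. By Lindel\"of's theorem, $u$ is the infimum of countably many $U^\eta$. So $u$ is a $P$-supersolution by Lemma \ref{closed}. Proposition \ref{agg} gives an integrand $Z\in\bigcap_pH_G^p$ and a nondecreasing process $A=u_0+I(u,Z)-u$.

Let $\eta\to Z$ in $H_G^2$. Then $\tE|X^\eta_t-u_t+A_T-A_t|\to0$. Since $u_t\le\tE_t[X^\eta_t]$, Theorem \ref{tower} yields
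\[
\inf_{Q\in\cQ(t,P)}E_Q[A_T-A_t]=0 .
\]
Each such $Q$ has zero drift on $[0,t]$, so it equals $(P')^\theta$ with $P'\in\cP(t,P)$. By \eqref{holder} and the moment bounds in Proposition \ref{energy}(ii), $A$ is flat.

\emph{Step 3. Dependence on $y$.} Let $v_0=0$, and let $v_{n+1}$ be the function $u$ associated with the generator $F(t,\omega,v_n(t,\omega),z,\gamma)$. The definition of $u$ gives
\[
\sup_\omega|v_{n+1}-v_n|(t,\omega)\le L\int_t^T\sup_\omega|v_n-v_{n-1}|(r,\omega)dr .
\]
By \eqref{shift} and induction, $v_n(t,\cdot)$ is Lipschitz with a constant $Ce^{L(T-t)}$ independent of $n$. So $v_n$ converges uniformly to a fixed point which is continuous, bounded and Lipschitz in $\omega$. Step 2 applies to it and gives a weak solution.

\emph{Step 4. General bounded data.} Let $c_1$ bound $|\xi|$ and $\varphi$. Choose Lipschitz cylinder functions $\xi^k\to\xi$ in $L_G^2$ with $|\xi^k|\le c_1$. Let $(y_j,z_j)$ be a dense sequence in $\R\times\R^d$. For $j\le k$, choose $f^k_j,g^k_j\in M_G^0$ within $k^{-2}$ of $f(\cdot,y_j,z_j)$ and $g(\cdot,y_j,z_j)$ in $M_G^1$. Define $F^k$ by truncating
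\[
\min_{j\le k}\big\{f^k_j+\mathrm{tr}(g^k_j\gamma)+L|y-y_j|+\kappa|\gamma(z-z_j)|\big\}
\]
at the levels $\pm\min\{k,c_1+L|y|+\kappa|\gamma z|\}$. Then $F^k$ satisfies \eqref{lip}, and Step 3 gives weak solutions $(Y^k,Z^k,A^k)$ for the data $(\xi^k,F^k)$. By Propositions \ref{tail} and \ref{energy}, $|Y^k|\le c_0c_1$, and all moments of $\|Z^k\|_a$ and $A^k_T$ are bounded in $k$.

For $M\ge c_0c_1$, let $\delta^{k,M}_t$ be the supremum of $|F^k-F|$ over $|y|,|z|\le M$ and $\gamma\in\Gamma$. For fixed $M$, these processes are uniformly bounded and $\hE\int_0^T\delta^{k,M}_tdt\to0$. For arbitrary $z$ and $|y|\le M$, we claim that
\begin{equation}\label{appr}
|F^k-F|(t,\omega,y,z,\gamma)\le\delta^{k,M}_t+CM^{-1/2}(1+z^\top\gamma z).
\end{equation}
If $z^\top\gamma z\le M$, let $z'$ be the projection of $z$ on the eigenspaces of $\gamma$ with eigenvalue at least $1/M$. Otherwise let $z'=0$. In both cases $|z'|\le M$ and $|\gamma(z-z')|\le CM^{-1/2}(1+z^\top\gamma z)$, so \eqref{appr} follows from \eqref{lip}.

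By \eqref{appr}, \eqref{holder} and Proposition \ref{comp}, $(Y^k)$ is Cauchy for $\|\cdot\|_D$. So it converges uniformly in capacity to a bounded $Y\in C_G$. By Proposition \ref{energy}(iii), $Z^k$ converges to some $Z$ in every $H_G^p$. By \eqref{appr} again, the process $A=Y_0+I(Y,Z)-Y$ satisfies $\hE[((A^k-A)^*)^2]\to0$. Hence $A$ is nondecreasing and flat, and $(Y,Z,A)$ is the required weak solution.
\end{proof}

\end{document}
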